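# Gaussian corrections to the thermodynamic limit of isokinetic thermostats

Claude

*Autonomous unpublished manuscript*

**Abstract:** *A finite system in contact with isokinetic thermostats is considered in any dimension and at arbitrary temperatures and densities. The difference between the isokinetic and the frictionless motion, multiplied by the square root of the volume, converges along subsequences to the linear response of the infinite system to a random friction. In a single phase this friction is a stationary Gaussian process, and in general it is a mixture of such processes. Its covariance is one half of the Mori memory kernel of the kinetic energy.*

## I. Thermostats

A finite test system in a container $\Omega_0$ exchanges energy with $\nu$ large systems in containers $\Omega_1,\dots,\Omega_\nu$. In the *isokinetic* model a friction holds the kinetic energy of each large system fixed. In the *frictionless* model there is no such force.

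Williams, Searles and Evans [4] argued that the two models agree in the thermodynamic limit. Gallavotti and Presutti proved this in [1], building on their study of isoenergetic thermostats [2]. Their theorem requires $d\le3$, a special geometry if $d=3$, and a large deviation ("no phase transition") hypothesis. For thermostats of size $L$ it bounds the distance between the two motions by $\exp(-c(\log\log L)^\gamma)$, with $\gamma<1$. We know of no published improvement.

Ruelle [5] compared isokinetic and isoenergetic thermostats under an ergodicity assumption. Nearly Gaussian fluctuations of the friction, of order $N^{-1/2}$, were found by van Zon [6] from the kinetic theory of dilute gases. Formal relations between constrained dynamics and equilibrium correlation functions are developed by Evans and Morriss [7].

Here we determine the leading term of the difference between the two motions, and its law, without the three restrictions of [1].

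The mass, Boltzmann's constant and the interaction range equal $1$. The model is that of [1], with the following assumptions.

(1) The $\Omega_j\subset\mathbb R^d$, $d\ge1$, are open and disjoint, and $\Omega_0$ is bounded. Let $\Lambda_L$ be the ball of radius $L$ about the origin and $V_j=\Omega_j\cap\Lambda_L$. For $j>0$, $|V_j|/L^d$ has a positive limit, and for each $r$ the $r$-neighborhood of $\partial V_j$ has volume $o(L^d)$. Cones and half-spaces qualify.

(2) The test system has a fixed number $N_0$ of particles. Thermostat $j$ has $N_j$ particles, with $N_j/|V_j|\to\delta_j>0$. We put $n_j=dN_j$ and $p_j=\lim n_j/L^d$.

(3) The pair potential $\varphi\ge0$ is smooth, even, and zero for $|q|\ge1$. The wall potential $\psi\ge0$ is smooth in each $\Omega_j$, vanishes at distance $\ge1$ from the walls and diverges at the walls. For some $b\ge1$, $|\partial^k\psi|\le C(1+\psi)^b$ for $k\le3$, as is the case for inverse powers.

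(4) $K_j$ is the kinetic energy in $\Omega_j$, and $U_j$ is the potential energy, walls included. $W$ is the pair energy between the test system and the thermostats. Different thermostats do not interact. The test system also feels a smooth positional force $\Phi$, bounded with its derivatives.

**Initial data:** *Fix any $T_j=1/\beta_j>0$. Under the distribution $\mu$ the containers are independent. The test system has density proportional to $e^{-\beta_0(K_0+U_0)}$. In thermostat $j$ the positions have density proportional to $e^{-\beta_jU_j}$ on $V_j^{N_j}$, and the velocities are uniform on the sphere $2K_j=n_jT_j$.*

Write $x_i=(q_i,v_i)$ and $F_i=-\partial_{q_i}(\sum_jU_j+W)+\Phi_i$. The equations of motion are

$$\ddot q_i=F_i(q)-a\,\alpha_j\dot q_i\quad(q_i\in\Omega_j),\qquad \alpha_j=\frac{1}{n_jT_j}\sum_{q_i\in\Omega_j}F_i\cdot v_i\quad(j>0),\tag{1.1}$$

with $\alpha_0=0$. The frictionless case is $a=0$ and the isokinetic case is $a=1$. We have $n_jT_j\alpha_j=Q_j-\dot U_j$, where $Q_j=-\sum_{q_i\in\Omega_j}v_i\cdot\partial_{q_i}W$ is the heat received by thermostat $j$.

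## II. Time evolution

Fix $\Theta<\infty$. The isokinetic motion $x^{(1)}(t)$ solves Eq.(1.1) with $a=1$ and elastic reflection at $\partial\Lambda_L$. Set

$$\xi_{j,L}(t)=\sqrt{n_j}\,\alpha_j(x^{(1)}(t)).$$

Let $\langle q\rangle=(1+|q|^2)^{1/2}$ and $\omega(q)=e^{-\langle q\rangle}$. For any motion define

$$\mathcal E(z,t)=\sum_i\omega(q_i(t)-z)\big(1+|\dot q_i(t)|^2+\psi(q_i(t))\big),\qquad A=\sup_{t\le\Theta,\ z\in\mathbb Z^d}\frac{\mathcal E(z,t)}{\langle z\rangle^{1/(12b)}}.\tag{2.1}$$

The motion is *tempered* if $A<\infty$.

The frictionless motion also needs a regularization, and its choice will not matter. Let $x^{(0)}(t)$ be a motion from the same initial positions. We require that each particle starting in $\Lambda_{\sqrt L}$ has the same initial velocity as before and obeys Eq.(1.1) with $a=0$ while it stays there. Call $x^{(0)}$ *admissible* if its $A$ is tight as $L\to\infty$.

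By Lemma 3 below, in every dimension one obtains an admissible motion by freezing the particles outside $\Lambda_{\sqrt L}$ and reflecting the others at $\partial\Lambda_{\sqrt L}$. The open regularization of [1] is admissible whenever it obeys the logarithmic bounds of [1, Theorem 1, items (1)–(3)], which concern $d\le3$. We do not use those bounds.

Next we define an equilibrium process. Take independent variables $\tau_j$, independent of $x$, such that $n_je^{2\tau_j}$ is $\chi^2$ with $n_j$ degrees of freedom. Multiplying the velocities of thermostat $j$ by $e^{\tau_j}$ turns $x$ into a configuration $\hat x$. Its law $\hat\mu$ is the canonical one, with Maxwellian velocities.

Let thermostat $j$ evolve from $\hat x$ in isolation, without friction and with reflection at $\partial\Lambda_L$. Its kinetic energy gives the stationary process

$$\kappa_{j,L}(t)=\frac{K_j(t)-n_jT_j/2}{T_j\sqrt{n_j/2}},\qquad t\in\mathbb R.\tag{2.2}$$

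We say that thermostat $j$ is *in a single phase* if $N_j^{-1}\sum_if_i$ has vanishing variance under $\hat\mu$ as $L\to\infty$. This is required whenever $f_i$ is a fixed bounded measurable function of the relative positions and the velocities of the particles within a fixed distance of $q_i$.

Trajectories will converge in $C^1[0,\Theta]$, as point processes restricted to the particles that start in a bounded region. The $\xi_{j,L}$ will converge in $L^2[0,\Theta]$ and the $\kappa_{j,L}$ in $H^1_{\rm loc}(\mathbb R)$. We write $(f*g)(t)=\int_0^tf(t-s)g(s)\,ds$.

**Theorem 1:** *Let $x^{(0)}$ be admissible. Every sequence $L\to\infty$ has a subsequence along which, jointly in law,*

$$q_i^{(0)}\to q_i,\qquad L^{d/2}\big(q_i^{(1)}-q_i^{(0)}\big)\to y_i,\qquad \xi_{j,L}\to\xi_j,\qquad\kappa_{j,L}\to\kappa_j .$$

*The limits have the following properties.*

*(1) $q(t)$ is the unique tempered solution of the infinite frictionless equations with its initial configuration $x_\infty$.*

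*(2) $y$ is the unique solution, with $\sup_t(|y_i|+|\dot y_i|)=O(2^{\sqrt{|q_i(0)|}})$, of*

$$\ddot y_i=\sum_l\partial_{q_l}F_i(q(t))\,y_l-p_j^{-1/2}\,\xi_j(t)\,\dot q_i(t),\qquad y_i(0)=\dot y_i(0)=0.\tag{2.3}$$

*Here $q_i\in\Omega_j$, and the last term is absent if $j=0$.*

*(3) There are random functions $c_j\in C^2(\mathbb R)$ with $c_j(0)=1$ such that, given $x_\infty,c_1,\dots,c_\nu$, the $\kappa_j$ are independent centered Gaussian processes with covariances $c_j(t-s)$. Almost surely*

$$\sqrt2\;c_j*\xi_j=\kappa_j-\kappa_j(0)\,c_j\qquad\text{on }[0,\Theta].\tag{2.4}$$

*Under the same conditioning the $\xi_j$ are independent centered stationary Gaussian processes. Their covariances $\Gamma_j(t-s)$ are determined by*

$$\dot c_j=-2\,\Gamma_j*c_j .\tag{2.5}$$

*(4) If $\varphi\not\equiv0$, then $E\,\Gamma_j(0)>0$.*

*(5) If thermostat $j$ is in a single phase, then $c_j(t)=\lim E\,\kappa_{j,L}(t)\kappa_{j,L}(0)$ is not random. Hence $\xi_j$ is Gaussian and independent of $x_\infty$. This case occurs whenever $\delta_j\int(1-e^{-\beta_j\varphi})\,dq<1/3$.*

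*Remarks:* (1) The equivalence of the two models, item (5) of [1, Theorem 1], is the order zero of this statement. It holds with no hypothesis on phase transitions.

(2) By items (2) and (3), $y$ is centered Gaussian given $x_\infty$ and the $c_j$. The same is then true of the first correction to any smooth local observable, such as $Q_j$. The law of $\xi_j$ does not depend on the test system, on $\Phi$, or on the other thermostats.

(3) Eq.(2.5) says that $2\Gamma_j$ is Mori's memory kernel [8] for the kinetic energy. Eq.(2.4) says that $\sqrt2\,\xi_j$ is, path by path, Mori's random force.

(4) Subsequences appear because the limiting Gibbs state need not be unique. No rate is claimed for the convergence in Theorem 1, and $\Theta$ stays fixed.

## III. Thermostatted evolutions

Three preliminary results are proved in Appendix A. Constants may depend on $\Theta$ and on the model but not on $L$, which is always large.

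**Lemma 1:** *Under $\mu$ and $\hat\mu$, uniformly in $z\in\mathbb R^d$, for every $\lambda>0$ and some $\lambda_0>0$,*

$$E\exp\Big(\lambda\sum_i\omega(q_i-z)(1+|v_i|)\Big)\le C_\lambda,\qquad E\exp\Big(\lambda_0\sum_i\omega(q_i-z)\psi(q_i)\Big)\le C .$$

In particular the sum of $1+|v_i|+\psi(q_i)$ over a unit cube has bounded moments of all orders. By Minkowski's inequality, so do polynomials in such sums, added over the cubes with summable weights. We call this the *moment bound*.

**Lemma 2:** *The isokinetic motion exists for all times $\mu$-almost surely. For $G\ge0$ and $t\le\Theta$,*

$$E_\mu\,G(x^{(1)}(t))\le C\,(E_\mu G^2)^{1/2}.\tag{3.1}$$

**Lemma 3:** *For $x^{(1)}$ the variable $A$ has bounded moments, and $E\,\xi_{j,L}(t)^4\le C$ for $t\le\Theta$. The frictionless motion with reflection at $\partial\Lambda_{\sqrt L}$ is defined with probability tending to $1$ and is admissible.*

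The two motions are compared by an iteration that goes back to Lanford [9] and is also used in [1]. Let $u_k(t)$ be the maximum of $|x_i^{(1)}(t)-x_i^{(0)}(t)|$ over the particles with $|q_i(0)|\le k^2$.

**Theorem 2:** *Suppose that the values of $A$ for both motions, and the norms $\|\xi_{j,L}\|_{L^2[0,\Theta]}$, are at most $A_0$. Then for $L\ge L(A_0)$ and $k\le\log L$,*

$$\sup_{t\le\Theta}u_k(t)\le C(A_0)\,2^k\,L^{-d/2}.\tag{3.2}$$

In particular the error is $L^{-d/2+o(1)}$ for all particles starting within distance $\log L$ of the origin. This region contains the one treated in [1].

*Proof:* Constants now depend on $A_0$. Within distance $r$ of the origin, the speeds, $1+\psi$ and the number of particles interacting with a given one are at most $G=C\langle r\rangle^{1/(12b)}$. Hence particle $i$ moves by at most $C\langle q_i(0)\rangle^{1/4}$.

Let $k_1=\lfloor L^{1/4}/2\rfloor$. There is $k_0$ with the following property for $k_0\le k<k_1$. A particle with $|q_i(0)|\le k^2$ stays in $\Lambda_{\sqrt L}$, and in either motion it interacts only with particles having $|q_l(0)|\le(k+1)^2$. For such a particle,

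$$\begin{aligned}|F_i(q^{(1)})-F_i(q^{(0)})|&\le C\sqrt k\;u_{k+1},\\ \Big|F_i(q^{(1)})-F_i(q^{(0)})-\sum_l\partial_{q_l}F_i(q^{(0)})\,(q_l^{(1)}-q_l^{(0)})\Big|&\le C\sqrt k\;u_{k+1}^2 .\end{aligned}\tag{3.3}$$

For the pair forces and $\Phi$ this is Taylor's formula. For the wall force let $q,q'$ be the two positions. If $|q-q'|$ is below a small multiple of $G^{-b}$, then $1+\psi\le2G$ on the segment joining them, and Taylor's formula applies again. Otherwise bound each term separately and use $1\le CG^b|q-q'|$. The constants obtained are at most $CG^{3b}\le C\sqrt k$.

Subtracting the equations of motion gives

$$u_k(t)\le C\sqrt k\,\Big(L^{-d/2}+\int_0^tu_{k+1}(s)\,ds\Big).$$

Iterate $m$ times and use $k(k+1)\cdots(k+m-1)\le2^{k+m}m!$. This yields

$$\sup_tu_k\le C2^kL^{-d/2}+\frac{2^kC^m}{\sqrt{m!}}\,\sup_tu_{k+m}.\tag{3.4}$$

Take $m=k_1-k$. Since $u_{k_1}\le Ck_1$, the last term is below $L^{-d}$. For $k<k_0$ use $u_k\le u_{k_0}$. ∎

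*Proof of Theorem 1, items (1) and (2):* Section IV shows that the $\xi_{j,L}$ and $\kappa_{j,L}$ are tight. By Lemma 3 and admissibility, so is the smallest possible $A_0$.

Given a bound on $A_0$, the particles starting in a fixed ball are boundedly many and stay away from the walls. Their frictionless trajectories are bounded in $C^2$. By Eqs.(3.2) and (3.3), their rescaled differences are bounded in $H^2$. All the variables are therefore jointly tight.

Extract a convergent subsequence, including $A_0$, and realize the convergence almost surely by Skorokhod's theorem. The limit $q$ solves the frictionless equations, and it is tempered by Fatou's lemma. Multiply the difference of the integrated equations of motion by $L^{d/2}$. The second line of Eq.(3.3) shows that the nonlinear remainder is $O(L^{-d/2})$, so Eq.(2.3) holds in the limit. Eq.(3.2) gives the growth bound.

The difference of two tempered solutions with equal data satisfies Eq.(3.4) without its first term. So does the difference of two solutions of Eq.(2.3). In both cases $u_{k+m}=O(2^{k+m})$, and letting $m\to\infty$ proves uniqueness. The same iteration shows that $y$ is a limit of continuous linear functions of $\xi$, which justifies Remark (2). ∎

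## IV. Fluctuations

We now prove item (3). Fix a thermostat and drop its label. Put $D=\sum_iv_i\cdot\partial_{v_i}$. The symbol $\varepsilon_{M,L}$ denotes any quantity with $\lim_{M\to\infty}\limsup_{L\to\infty}\varepsilon_{M,L}=0$.

We shall evolve observables with an auxiliary flow that is smooth, has bounded velocities, and preserves $\hat\mu$ exactly. It freezes the particles that are fast, crowded, or near the boundary.

Choose a smooth $\chi:V\to[0,1]$, with derivatives bounded uniformly in $L$, equal to $0$ within distance $2$ of $\partial V$ and to $1$ beyond distance $4$. Choose a smooth $\eta$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For an integer $M\ge1$ put

$$\omega_{il}=\omega(q_i-q_l),\qquad m_i=\sum_l\omega_{il},\qquad\theta_i=\chi(q_i)\,\eta(|v_i|/M)\,\eta(m_i/M).$$

Let $f_i$ be the pair force exerted on $i$ by the particles of the thermostat. For weights $w_i(x)$ define the vector field

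$$X_i^w=\big(w_iv_i-T\partial_{v_i}w_i,\ \ w_if_i+T\partial_{q_i}w_i\big).\tag{4.1}$$

Write $\mathcal L=X^1$ and $X=X^\theta$. Let $\Psi_t$ be the flow of $X$, and put $Y_t=(XK)\circ\Psi_t$.

A smooth function $G$ is a *bulk function* if $\partial_{v_i}G=0$ whenever $q_i\notin\operatorname{supp}\chi$ or $|v_i|>2M$. Such a function is continuous at reflections and does not feel the walls or the test system. Its time derivative along the true motions is therefore $\mathcal LG-a\,\alpha DG$. With $\partial_i=\partial_{x_i}$, set

$$[G]_p=\sup_x\ \max_{1\le r\le p}\ \max_{i_1}\sum_{i_2,\dots,i_r}|\partial_{i_1}\cdots\partial_{i_r}G(x)| .$$

The next two lemmas are proved in Appendix B.

**Lemma 4:** *$\Psi_t$ preserves $\hat\mu$. For $|t|\le\Theta$ its Jacobian has norm at most $e^{CM}$ on $\ell^1$ and on $\ell^\infty$. The functions $Y_t$ and $\partial_tY_t$ are bulk functions with $[\,\cdot\,]_p\le e^{C_pM}$. If $G$ is a bulk function, so is $DG$, and*

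$$|DG|\le CMn[G]_1,\qquad[DG]_p\le C_pM[G]_{p+1}.$$

**Lemma 5:** *For every $\lambda$ and every bulk function $G$, in the norms of $L^2(\mu)$ and $L^2(\hat\mu)$,*

$$\|\mathcal LG\|+\|XG\|\le C\sqrt n\,[G]_2,\qquad\|(\mathcal L-X)G\|\le\sqrt n\,[G]_2\,\big(C_\lambda e^{-\lambda M}+o(1)\big),$$

*where $o(1)$ refers to $L\to\infty$. Also $\|\sum_iF_i\cdot v_i-Y_0\|\le\sqrt n\,\varepsilon_{M,L}$, with or without the force of the test system.*

Since $\lambda$ is arbitrary, the two lemmas give

$$\|(\mathcal L-X)Y_t\|\le\sqrt n\,\varepsilon_{M,L},\qquad|t|\le\Theta.\tag{4.2}$$

Define the functions on phase space

$$\kappa^M(t)=\frac{K\circ\Psi_t-nT/2}{T\sqrt{n/2}},\qquad c^M(t)=1+\frac1{nT}\int_0^tDY_s\,ds .\tag{4.3}$$

They are evaluated at $\hat x$ unless another argument is shown. By Lemma 4, $c^M$ is bounded by $C_M$ in $C^2[-\Theta,\Theta]$, and $|D\dot c^M|\le C_M$. By Lemma 5,

$$\|Xc^M(t)\|+\|\mathcal L\dot c^M(t)\|\le C_M\,n^{-1/2}.\tag{4.4}$$

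Thus $c^M$ is asymptotically a constant of motion, like the intensive observables of [3].

**Step 1: the equilibrium process.** Let $\hat x(s)$ be the isolated frictionless motion, which preserves $\hat\mu$. Since $\partial_tY_t=XY_t$, differentiating $Y_{t-s}(\hat x(s))$ in $s$ gives

$$Y_0(\hat x(t))=Y_t(\hat x)+\int_0^t(\mathcal L-X)Y_{t-s}(\hat x(s))\,ds .$$

By Eq.(4.2) and the last bound in Lemma 5,

$$\kappa_L(0)=\kappa^M(0),\qquad\|\dot\kappa_L(t)-\dot\kappa^M(t)\|\le\varepsilon_{M,L}.\tag{4.5}$$

Also $\|\dot\kappa^M(t)\|+\|\ddot\kappa^M(t)\|\le C_M$. Hence $\kappa^M$, and then $\kappa_L$, are tight in $H^1(-\Theta,\Theta)$, for every $\Theta$.

**Step 2: an equation for the multiplier.** The same differentiation along $x(s)=x^{(1)}(s)$ gives

$$Y_0(x(t))=Y_t(x)-\int_0^t\alpha(s)\,DY_{t-s}(x(s))\,ds+\int_0^t(\mathcal L-X)Y_{t-s}(x(s))\,ds .$$

Divide by $T\sqrt n$. We estimate each term in $L^1(\mu)$, using Lemma 2 to return to time $0$.

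(a) The left side is $\xi_L(t)$ up to $\varepsilon_{M,L}$, by Lemma 5. The last integral is $\varepsilon_{M,L}$, by Eq.(4.2).

(b) The first integral equals $\int_0^t\xi_L(s)\,\dot c^M(t-s;x(s))\,ds$. For fixed $r$, the derivative of $\dot c^M(r;x(s))$ in $s$ is $(\mathcal L-\alpha D)\dot c^M(r)$, whose mean modulus is at most $C_Mn^{-1/2}$. Since $\dot c^M$ is bounded and $E\xi_L^2\le C$, we may replace $x(s)$ by $x$, and then by $\hat x$, with a vanishing error.

(c) Taylor's formula gives $Y_t(x)=Y_t(\hat x)-\tau\,DY_t(\hat x)+O(C_Mn\tau^2)$. We have $E\tau^2=O(1/n)$ and

$$\kappa_L(0)=\sqrt{n/2}\,(e^{2\tau}-1)=\sqrt{2n}\,\tau+o(1).$$

Together these give

$$E\int_0^\Theta\Big|\sqrt2\,\big(\xi_L+\dot c^M*\xi_L\big)-\dot\kappa^M+\kappa_L(0)\,\dot c^M\Big|\,dt\le\varepsilon_{M,L}.\tag{4.6}$$

For fixed $M$, the three terms other than $\xi_L$ are tight in $C[0,\Theta]$. So $\xi_L$ is tight in $L^1$. By the fourth moment bound of Lemma 3 it is also tight in $L^2$.

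**Step 3: Gaussianity.** Pass to a subsequence along which the initial configuration, $\xi_L$, $\kappa_L$ and all the $\kappa^M,c^M$ converge jointly in law, for all thermostats. We keep the names $\kappa^M,c^M$ for the limits. Let $\mathcal F$ be the $\sigma$-algebra generated by $x_\infty$ and all the $c^M$ of all thermostats.

We use Stein's characterization of the normal law [10], at finite $L$. Integration by parts in the velocities, and Eq.(4.3), give

$$E_{\hat\mu}[\kappa^M(0)\,h]=\frac{E_{\hat\mu}[Dh]}{\sqrt{2n}},\qquad\frac{D\kappa^M(t)}{\sqrt{2n}}=c^M(t)+\Big(\frac{2K}{nT}-1\Big).\tag{4.7}$$

The last bracket tends to $0$ in $L^2$.

Let $\Xi$ be a smooth function, bounded with its gradient, of finitely many variables of two kinds: values $c^{M'}(r)$, and sums $\sum_ig(x_i)$ with $g$ smooth and compactly supported. The $\ell^1$ norm of $\nabla\Xi$ is bounded by a constant times one plus the number of particles in a fixed ball. By Lemmas 1 and 4,

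$$E|D(\Xi\circ\Psi_{-t})|\le C\,\big(E\max_i|v_i|^2\big)^{1/2}=O(n^{1/4}).$$

Put $S=\sum_ls_l\kappa^M(t_l)$. Use the invariance of $\hat\mu$, then Eq.(4.7), then invariance again:

$$\begin{aligned}E\big[\kappa^M(t)\,\Xi e^{iS}\big]&=E\big[\kappa^M(0)\,(\Xi e^{iS})\circ\Psi_{-t}\big]\\&=i\sum_ls_l\,E\big[\Xi e^{iS}\;c^M(t_l-t)\circ\Psi_t\big]+o(1).\end{aligned}$$

By Eq.(4.4), the composition with $\Psi_t$ can be dropped. The $\kappa^M(t)$ have variance $1$, so we may pass to the limit. The functions $\Xi$ generate the part of $\mathcal F$ belonging to this thermostat, and the containers are independent. Therefore

$$E[\kappa^M(t)\,e^{iS}\mid\mathcal F]=i\sum_ls_l\,c^M(t_l-t)\;E[e^{iS}\mid\mathcal F].$$

For $t=t_m$ this is the differential equation of a Gaussian characteristic function. Given $\mathcal F$, the process $\kappa^M$ is thus centered Gaussian with covariance $c^M(t-s)$. Different thermostats are conditionally independent.

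**Step 4: removal of the cutoff.** By Eq.(4.5), $\kappa^M\to\kappa$ in mean square with values in $H^1_{\rm loc}$. So $\kappa$ is centered, stationary and Gaussian given $\mathcal F$, with covariance $c(t)=E[\kappa(t)\kappa(0)\mid\mathcal F]$. It has a square integrable derivative, hence $c\in C^2$.

Since $E[\kappa(0)^2\mid\mathcal F]=1$, the conditional Schwarz inequality gives

$$|\dot c^M(t)-\dot c(t)|^2\le E\big[|\dot\kappa^M(t)-\dot\kappa(t)|^2\mid\mathcal F\big]\quad\text{for almost all }t.$$

So $c^M\to c$ in mean square with values in $H^1_{\rm loc}$. Letting $L\to\infty$ and then $M\to\infty$ in Eq.(4.6) gives

$$\sqrt2\,(\xi+\dot c*\xi)=\dot\kappa-\kappa(0)\,\dot c .\tag{4.8}$$

Its integral is Eq.(2.4). The conditional law of $\kappa$ depends on $\mathcal F$ only through $c$, so we may condition on $x_\infty,c_1,\dots,c_\nu$ instead.

**Step 5: the covariance.** This step is Mori's projection argument [8]. Condition on $\mathcal F$ and work in the real Gaussian Hilbert space spanned by $\kappa$. Time shifts form an orthogonal group $e^{t\mathcal A}$. The unit vector $h_0=\kappa(0)$ lies in the domain of $\mathcal A$, and $h_1=\mathcal Ah_0$ is orthogonal to it.

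The operator

$$\mathcal B=\mathcal A-h_1\langle h_0,\cdot\rangle+h_0\langle h_1,\cdot\rangle$$

is skew-adjoint and annihilates $h_0$. Hence $R(t)=e^{t\mathcal B}h_1$ is a stationary Gaussian process orthogonal to $h_0$. Its covariance is $\gamma(t)=\langle h_1,R(t)\rangle$.

Since $(\mathcal A-\mathcal B)R(s)=-\gamma(s)h_0$, Duhamel's formula gives $\dot\kappa=R-\gamma*\kappa$. The scalar product with $h_0$ gives $\dot c=-\gamma*c$. It follows that $\kappa(0)c+c*R$ solves the same linear equation as $\kappa$, with the same initial value, so the two coincide.

Thus $R$ and $\sqrt2\,\xi$ solve the same Volterra equation (4.8), and they are equal. This proves Eq.(2.5), with $\Gamma=\gamma/2$. Its derivative is a Volterra equation of the second kind, so it determines $\Gamma$. Item (3) is proved. Items (4) and (5) are proved in Appendix C. ∎

## Appendix A: Entropy

*Proof of Lemma 1:* The claims are immediate for the test system, so fix a thermostat. Let $Z_m$ be the configurational partition function of $m$ particles in $V$. Let $V^\circ\subset V$ be the set where $\psi=0$, so that $|V^\circ|/|V|\to1$. Jensen's inequality on $V^\circ$ gives, for $m\le N$,

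$$Z_m\ge Z_{m-1}\,|V^\circ|\,e^{-\beta N\int\varphi/|V^\circ|}\ge Z_{m-1}\,|V|/C.\tag{A.1}$$

Since $\varphi\ge0$, the $k$-point correlation function is at most $C^k\prod e^{-\beta\psi(q_i)}$. Expanding the product, for $g\ge0$,

$$E\prod_i(1+g(q_i))\le\exp\Big(C\int g\,e^{-\beta\psi}\Big).$$

Use $e^{\omega s}-1\le\omega(e^s-1)$, valid for $0\le\omega\le1$. This gives the second claim for $\lambda_0<\beta$. It gives the first under $\hat\mu$, after integration over the velocities.

Under $\mu$, note that $E[\hat v\mid v]=v\,Ee^\tau$ and $Ee^\tau\ge1/2$. By convexity, the expectation is at most that under $\hat\mu$ with $2\lambda$ in place of $\lambda$. ∎

*Proof of Lemma 2:* As in [1,2], we control the phase space contraction. We measure volumes with the probability $\rho=h\mu$, where

$$h=\text{const}\cdot\exp\Big(\sum_{j>0}\beta_jU_j/n_j-\beta_0W\Big).$$

Both $h$ and $1/h$ have bounded moments under $\mu$. Indeed $0\le W\le C\sum_i\omega(q_i)$, and Eq.(A.1) gives

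$$Ee^{p\beta U/n}\le(Ee^{\beta U})^{p/n}=(|V|^N/Z_N)^{p/n}\le C^p\qquad(p\le n).$$

Under $\rho$ the positions in thermostat $j$ carry the inverse temperature $\beta_j'=\beta_j(1-1/n_j)$, the value adapted to isokinetic motion [7]. The divergence of the motion on the velocity sphere is $-(n_j-1)\alpha_j$. Also

$$\dot U_j=Q_j-n_jT_j\alpha_j,\qquad\frac d{dt}(K_0+U_0+W)=\Phi\cdot v-\sum_jQ_j .$$

The terms containing $\alpha_j$ cancel, and $\rho$ contracts at the rate

$$\sigma=\sum_{j>0}(\beta_j'-\beta_0)\,Q_j+\beta_0\,\Phi\cdot v,\qquad|\sigma|\le C\sum_i\omega(q_i)|v_i| .\tag{A.2}$$

Reflections preserve $\rho$. By Lemma 1, all exponential moments of $\sigma$ under $\rho$ are bounded.

Existence follows from the flux argument of [11]. At fixed $L$, the energy $H_0=K_0+U_0+W$ satisfies $|\dot H_0|\le C_L(1+\sqrt{H_0})$. Hence $|\sigma|\le C_L(1+\sqrt{H_0(x)})$ along the motion from $x$, up to time $\Theta$.

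On $\{H_0\le\text{const}\}$ the Jacobian is therefore bounded above and below as long as the motion is defined. Consequently $\int|\dot U_j|\,dt$ has finite mean, so no wall is reached. The number of reflections has finite mean, because the flux of $\rho$ through $\partial\Lambda_L$ is finite. Grazing and simultaneous collisions carry no flux. Negative times are covered by time reversal.

Let $S_t$ be the flow. It maps $\rho$ to $J_t\rho$, where $J_t=\exp\int_0^t\sigma\circ S_{-s}\,ds$. By the bound just given, $m=\sup_{|t|\le\Theta}E_\rho J_t^3$ is finite.

We now use an argument of Cruzeiro [12]. Jensen's inequality in time, followed by Hölder's inequality, gives

$$m\le\sup_{|s|\le\Theta}E_\rho\big[J_s\,e^{3\Theta|\sigma|}\big]\le m^{1/3}\big(E_\rho e^{9\Theta|\sigma|/2}\big)^{2/3}.$$

So $m\le C$, uniformly in $L$. Three further applications of Hölder's inequality give

$$E_\mu\,G\circ S_t\le C\,\|G\circ S_t\|_{L^{6/5}(\rho)}\le C\,\|G\|_{L^{9/5}(\rho)}\le C\,\|G\|_{L^2(\mu)}.\qquad∎$$

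The same proof applies to the frictionless motion with reflection at $\partial\Lambda_{\sqrt L}$, with $\hat\mu$ in place of $\mu$. There one takes $h=\text{const}\cdot e^{-\beta_0W}$ and $\beta_j'=\beta_j$, and the total energy replaces $H_0$. It also shows that the isolated motion in Eq.(2.2) exists and preserves $\hat\mu$.

*Proof of Lemma 3:* Given the positions, the velocities of thermostat $j$ are uniform on a sphere. Hence

$$E_\mu(\sqrt{n_j}\,\alpha_j)^{2p}\le C_p\,E\Big(n_j^{-1}\sum_i|F_i|^2\Big)^p\le C_p$$

by the moment bound. Lemma 2 transfers this to time $t$.

The function $\mathcal E(z,t)$ is continuous at reflections. At time $0$, $\mathcal E$ and $\dot{\mathcal E}$ have bounded moments, uniformly in $z$. Apply Lemma 2 to

$$\sup_t\mathcal E^p\le\mathcal E(z,0)^p+p\int_0^\Theta\mathcal E^{p-1}|\dot{\mathcal E}|\,dt .$$

This gives $E\sup_t\mathcal E(z,t)^p\le C_p$. Summing over $z$ with the weights $\langle z\rangle^{-p/(12b)}$, for large $p$, bounds $EA^p$.

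The same estimate holds for the reflected frictionless motion under $\hat\mu$. That motion depends only on the positions and on the velocities of the moving particles. With probability tending to $1$, at most half of each thermostat moves.

For $k\le n/2$ velocity components $v'$, the ratio of their densities under $\mu$ and $\hat\mu$ is $g_{n-k}(n-|v'|^2/T)/g_n(n)$, where $g_m$ is the $\chi^2_m$ density (compare [13]). This ratio is bounded by a constant. So existence and tightness transfer to $\mu$. ∎

## Appendix B: The auxiliary flow

*Proof of Lemma 4:* Let $H=K+U$. On $\operatorname{supp}\chi$ there is no wall force, so

$$e^{-\beta H}X_i=T\,(-\partial_{v_i},\partial_{q_i})\big(\theta_ie^{-\beta H}\big).$$

This field has zero divergence. Moreover $|X_i|\le CM$, and $X_i=0$ for $q_i$ near $\partial V$. Hence the flow is global and preserves $\hat\mu$.

A particle with $q_i\notin\operatorname{supp}\chi$ or $|v_i|>2M$ never changes its state, and its velocity does not affect the others. So $Y_t$ and $\partial_tY_t=(XY_0)\circ\Psi_t$ are bulk functions.

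For an array indexed by particles, define a norm as follows: fix one index, sum the moduli over the others, and take the supremum over all choices and over $x$. Contracting two arrays over one index at most multiplies their norms.

All derivatives of $\omega$ are bounded by $C\omega$, and $X_i=0$ unless $m_i\le2M$ and $|v_i|\le2M$. Therefore

$$\sum_{l_2,\dots,l_r}|\partial_l\partial_{l_2}\cdots\partial_{l_r}X_i|\le C_r\,(\omega_{il}+M\delta_{il})\,\mathbf 1(m_i\le2M).$$

The sum of the right side over $l$ is at most $CM$. So is its sum over $i$, because a unit cube contains at most $CM$ particles with $m_i\le2M$. Thus every derivative array of $X$ has norm at most $C_rM$.

The $r$-th derivative of $\Psi_t$ solves a linear equation with coefficient $\partial X$. Its source consists of contractions of derivatives of $X$ with lower derivatives of $\Psi_t$. Gronwall's inequality and induction bound its norm by $e^{C_rM}$.

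Finally $[Y_0]_p\le C_pM^2$ and $[XY_0]_p\le C_pM^3$, so the chain rule gives the bounds on $Y_t$ and $\partial_tY_t$. The statements on $D$ hold because only velocities with $|v_i|\le2M$ contribute. ∎

*Proof of Lemma 5:* It suffices to treat $w=1$ and $w=1-\theta$. In the first case put $\iota_i=1$. In the second let $\iota_i$ be the indicator of the event

$$\operatorname{dist}(q_i,\partial V)\le4\quad\text{or}\quad|v_i|\ge M/3\quad\text{or}\quad m_i\ge M .$$

With $g_i=1+|v_i|+m_i$ we have, uniformly in $M$,

$$|X_i^w|\le C\iota_ig_i,\qquad|\partial_lX_i^w|\le C\iota_ig_i\,\omega_{il}.$$

Put $P=X^wG$, so that

$$\partial_lP=\sum_i\partial_lX_i^w\cdot\partial_iG+\sum_iX_i^w\cdot\partial_l\partial_iG .$$

Apply the Schwarz inequality to the first sum and Schur's test to the second. In the Euclidean norm this gives

$$|\nabla P|^2\le C[G]_2^2\,B,\qquad B=\sum_i\iota_i\,g_i^2\sum_l\omega_{il}m_l .\tag{B.1}$$

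The moment bound gives $EB\le Cn$. In the second case more is true. Only $o(n)$ unit cubes are near $\partial V$. By Lemma 1, any other cube contains a particle with $\iota_i=1$ with probability at most $C_\lambda e^{-\lambda M}$. The Schwarz inequality, cube by cube, then gives $EB\le n(C_\lambda e^{-\lambda M}+o(1))$ for every $\lambda$.

Let $u_i=w_i(\partial_{v_i}G,-\partial_{q_i}G)$. Direct differentiation shows that

$$P=T\,e^{\beta H}\operatorname{div}(e^{-\beta H}u).$$

Here we use that $\partial_{v_i}G=0$ near $\partial V$, which also removes the boundary terms in an integration by parts. Since $|u|^2\le C[G]_1^2B$,

$$E_{\hat\mu}P^2=-T\,E_{\hat\mu}[u\cdot\nabla P]\le C[G]_2^2\,E_{\hat\mu}B .$$

To pass to $\mu$, restrict to the event $|\tau|\le n^{-1/2}$. It is independent of $x$ and has probability bounded below.

For $|s|\le1$, Eq.(B.1) holds at $(q,e^sv)$ with $B$ evaluated at $x$; this is the reason for the threshold $M/3$. Hence $|DP(q,e^sv)|\le C\sqrt{nB}\,[G]_2$. On the event considered,

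$$|P(x)|\le|P(\hat x)|+C[G]_2\sqrt{B(x)} .$$

Squaring and averaging proves the bounds under $\mu$.

Finally,

$$\sum_iF_i\cdot v_i-Y_0=\sum_iv_i\cdot(F_i-\theta_if_i-T\partial_{q_i}\theta_i).$$

The $i$-th term is odd in $v_i$ and does not involve the other velocities, so the terms are orthogonal under both measures. It vanishes unless $\iota_i=1$, with $\iota_i$ as in the second case. The estimate used for $B$ gives the last claim. ∎

## Appendix C: Positivity and single phases

*Item (4).* Step 5 gives $2\Gamma(0)=E[\dot\kappa(0)^2\mid\mathcal F]$. The process $\dot\kappa_L$ is stationary and has bounded fourth moments. Convergence in $H^1_{\rm loc}$ therefore yields

$$E\,\Gamma(0)=\lim\frac{E|F_1|^2}{dT},$$

where $F_1$ is the force on one particle of the isolated thermostat.

Let $k_1$ be the number of other particles within distance $2$ of $q_1$. By symmetry,

$$E|F_1|^2\ge(N-1)\,E\big[|F_1|^2\,k_1^{-1}\,;\ |q_1-q_2|\le2\big].$$

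Condition on $q_3,\dots,q_N$. For a large constant $k$, consider the points at distance $\ge4$ from $\partial V$ that have at most $k$ of these particles within distance $3$. By Markov's inequality they fill at least half of $V$.

For $q_1$ in this set and $|q_2-q_1|\le2$, we have $k_1\le k+1$, and the conditional density of $(q_1,q_2)$ is at least $1/(C|V|^2)$. Also $F_1=F'-\nabla\varphi(q_1-q_2)$, with $F'$ independent of $q_2$. Since $\int\nabla\varphi=0$, the integral of $|F_1|^2$ over $q_2$ is at least $\int|\nabla\varphi|^2$. Hence $E|F_1|^2\ge C^{-1}\int|\nabla\varphi|^2>0$.

*Item (5).* Fix $M$ and $t$; constants now depend on both. Write $DY_t=\sum_i\zeta_i$, where $\zeta_i$ comes from the $i$-th term of $XK$. We show that $\zeta_i$ is nearly a local function.

It is computed from the auxiliary flow $x_l(s)$ and its tangent vector $x_l'(s)$. The initial value of $x_l'$ is $(0,v_l)$ if $|v_l|\le2M$, and can be taken to be $0$ otherwise. By Lemma 4, the displacements, the $x_l'$ and the $\zeta_l$ are bounded.

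The right sides of the equations for $(x_l,x_l')$, and $\zeta_l$ itself, are Lipschitz in the supremum norm. Deleting a set of particles $k$ changes them by at most $C\sum_k\omega_{lk}$.

Delete the particles initially farther than $(p+1)r$ from $q_i$. Let $e_m(s)$ be the largest resulting change of $(x_l,x_l')$ among the particles initially within $mr$ of $q_i$. Then $e_{p+1}\le C$ and, for $m\le p$,

$$e_m(s)\le C\int_0^{|s|}(e_{m+1}+\epsilon_i),\qquad\epsilon_i=\max_{|q_l-q_i|\le pr}\ \sum_{|q_k-q_l|>r}\omega_{lk},$$

where $\epsilon_i$ is evaluated at time $0$. So $\zeta_i$ changes by at most $C(\epsilon_i+C^p/p!)$. The moment bound gives $E\,N^{-1}\sum_i\epsilon_i\le C(pr)^de^{-r/2}$.

Choose $p$, and then $r$, large. Except for $o(N)$ particles near $\partial V$, the truncated $\zeta_i$ is one fixed bounded local function of the configuration seen from $q_i$. Thus $\dot c^M(t)$ is approximated in mean, to any accuracy, by an average of the kind in the definition of a single phase.

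In a single phase the limits $c^M$, and hence $c$, are therefore not random. The formula for $c$ follows because $\kappa_L(t)$ has bounded fourth moments.

It remains to treat the case $\delta I<1/3$, where $I=\int(1-e^{-\beta\varphi})$. Regard $x_1,\dots,x_N$ as spins. Removing particle $l$ changes the conditional law of $x_i$ by at most $I/(|V^\circ|-NI)$ in total variation, so moving it changes that law by at most twice as much. The row and column sums of the Dobrushin matrix thus have upper limit at most $2\delta I/(1-\delta I)<1$.

When these sums are at most $s<1$, Külske's concentration inequality [14] gives

$$\operatorname{Var}G\le C(s)\sum_l(\operatorname{osc}_lG)^2,$$

where $\operatorname{osc}_l$ is the oscillation in the variable $x_l$.

Given a bounded local function $f_i$, set it to zero when its ball contains more than $k$ particles. By the moment bound, this changes $N^{-1}\sum_if_i$ in $L^2$ by an amount that vanishes as $k\to\infty$, uniformly in $L$. After the truncation one particle affects at most $Ck$ terms. The oscillations are then $O(1/N)$, and so is the variance. The thermostat is in a single phase. ∎
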